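\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\vp}{\varphi}
\newcommand{\diver}{\operatorname{div}}

\title[Sharp waiting time criteria for stochastic porous media equations]{Sharp criteria and two-sided bounds for waiting times of stochastic porous media equations with nonlinear conservative noise}
\author{Claude}
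\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35K65, 35R60, 60H15, 76S05}
\keywords{Porous media equation, conservative noise, waiting time, velocity averaging}

\begin{document}

\begin{abstract}
We characterize the waiting time phenomenon for kinetic solutions to $\d u=\Delta(u^m)\,\d t-\diver(u^n\circ\d W)$, in every dimension and for all $1<n\le(m+1)/2$. Suppose that the noise does not vanish on the boundary of an initially empty ball. Then the ball almost surely stays empty for a positive time if the initial mass within distance $r$ of its boundary points is uniformly $O(r^{d+1/(n-1)})$. Otherwise, mass almost surely enters at once. This removes the logarithmic correction and the higher integrability from the sufficient condition of Gr\"un, Sauerbrey and Utley, and it supplies the converse. We also determine the size of the waiting time up to a tight random factor. For degenerate noise we give nearly matching conditions, and we show by an example that the necessary one is not sufficient in general.
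\end{abstract}

\maketitle

\section{Introduction}

We study the free boundary of non-negative solutions to
\begin{equation}\label{spme}\tag{sPME}
\d u=\Delta(u^m)\,\d t-\diver(u^n\circ\d W),\qquad u(0)=u_0,
\end{equation}
on the torus $\T^d=\R^d/\mathbb Z^d$. Here $W$ is a spatially colored Wiener process, $m>1$ and $1<n\le(m+1)/2$. If $u_0$ vanishes on an open set $U$, the waiting time $\tau_U$ is the first time at which $U$ contains mass. A waiting time phenomenon (WTP) occurs if $\tau_U>0$ almost surely. Finite speed of propagation (FSOP) is the special case in which $U$ has positive distance from the initial support.

Our main result, Theorem~\ref{thm:main}, bounds $\tau_U$ from both sides. For a ball $U$ on whose boundary the noise does not vanish, it shows that a WTP occurs if and only if
\begin{equation}\label{morrey}
\sup_{x\in\partial U}\ \sup_{r>0}\ r^{-d-\frac1{n-1}}\int_{B_r(x)}u_0<\infty .
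\end{equation}
The ``if'' part holds for every open set and every admissible noise.

\subsection{Waiting times for porous media equations: State of the art}
Without noise, the criterion is \eqref{morrey} with $2/(m-1)$ in place of $1/(n-1)$; see \cite{Ali,AC,BCP,CS,Vaz}. Lower bounds on waiting times for many other deterministic equations are given in \cite{GG}, and sharp mass criteria for the thin-film equation in \cite{DF}.

For linear source-type noise, FSOP was proved in \cite{BR,Gess,FiG}. The stochastic energy method of Fischer and Gr\"un \cite{FiG} also gives a sufficient condition for a WTP, with a logarithmic loss. Gr\"un, Sauerbrey and Utley \cite{GSU} extended this method to \eqref{spme}. They proved FSOP, and a WTP for $U=B_{R_0}(x_0)$ under the condition
\begin{equation}\label{gsu}
\int_{B_{R_0+r}(x_0)\setminus B_{R_0}(x_0)}u_0^{\alpha+1}\lesssim f(r)\,r^{\frac{2(\alpha+1)+d(m-1)}{2(n-1)}} .
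\end{equation}
Here $\alpha\ge\max\{1,4n-4-m\}$, and $f$ decays at zero, for instance like a negative power of $\log(1/r)$. Subsequently, Sauerbrey and Utley \cite{SU} treated linear noise, $n=1$. They obtained sufficient and necessary conditions for a WTP relative to the stochastic flow, which differ by a logarithm. We know of no earlier necessary condition for $n>1$.

\subsection{Discussion of the results}
We work in the range of exponents and under the noise assumptions of \cite{GSU}, and go beyond that paper in three respects.

First, \eqref{morrey} is strictly weaker than \eqref{gsu}; see Remark~\ref{rem:gsu}. It has no logarithm and involves only the mass. Second, it is also necessary. For example, $u_0=\operatorname{dist}(\cdot,U)^g$ has a WTP exactly when $g\ge1/(n-1)$. The endpoint is never covered by \eqref{gsu}. Third, the result is quantitative: the waiting time is comparable in probability to the inverse of an explicit functional of $u_0$, uniformly in $u_0$.

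The criterion is also exact for every noise if $n=(m+1)/2$, and we obtain an exact criterion for every noise if $d=1$ and $U$ is an interval. For balls, one case is not completely characterized: $d\ge2$, $n<(m+1)/2$, and the noise vanishes on a proper part of $\partial U$. There our two conditions differ by an arbitrarily small power of the noise intensity. Proposition~\ref{prop:counter} shows that this gap cannot be closed by taking the power to be zero.

\subsection{Strategy of the proof}
The logarithm in \eqref{gsu} pays for a union bound over infinitely many scales. However, all small scales near a point $x_0$ are driven, to leading order, by the same Brownian motion $W(x_0)$. We treat this frozen noise pathwise, on one event that serves all points and scales. The remainder $W-W(x_0)$ is smaller by a power of the scale, so a union bound costs nothing for it.

We pass bounds on the mass, the kinetic measure and the level sets of $u$ from a ball to a smaller ball, keeping the time interval fixed. This scheme is modeled on the propagation of degeneracy of De Nitti and Fischer \cite{DF}. The main difficulty is that the initial mass may be concentrated, while for $n<(m+1)/2$ the porous media term is negligible at the relevant heights. The smoothing must then come from the noise. We obtain it in Proposition~\ref{prop:av} by a localized velocity averaging argument.

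That argument builds on the transported test functions of Lions, Perthame and Souganidis \cite{LPS}, on the averaging estimates of Gess and Souganidis \cite{GS} and Chouk and Gess \cite{CG} for spatially constant noise, and on the irregularity of paths in the sense of Catellier and Gubinelli \cite{CaG}.

The upper bound on $\tau_U$ starts from a weighted mass, as in Chipot and Sideris \cite{CS}; see \cite{SU} for a stochastic version. Here the drift comes from the It\^o correction. It beats the martingale part precisely because $n^2>2n-1$.

\subsection{Organization of the manuscript}
Section~\ref{sec:res} states the results and Section~\ref{sec:not} collects tools. The local estimates are derived in Section~\ref{sec:loc}, and the main theorem is proved in Section~\ref{sec:proof}. The appendices contain the proofs of two of the tools and the counterexample.

\section{Preliminaries and rigorous statement of the results}\label{sec:res}

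\subsection{Assumptions and kinetic solutions}
We assume throughout that
\begin{equation}\tag{A1}
m\in(1,\infty),\qquad n\in(1,(m+1)/2],\qquad 0\le u_0\in L^1(\T^d).
\end{equation}
The noise is $W_t(x)=\sum_l\psi_l(x)\beta_l(t)$, where $\psi_l\in C^1(\T^d)$ and the $\beta_l$ are independent $\R^d$-valued Brownian motions for a complete, right-continuous filtration $\mathscr F$. We require that
\begin{equation}\tag{A2}
\Psi_1=\sum_l\psi_l^2,\quad \Psi_2=\sum_l\psi_l\nabla\psi_l,\quad \Psi_3=\sum_l|\nabla\psi_l|^2\quad\text{are continuous, and $\diver\Psi_2$ is bounded.}
\end{equation}
Put $\nu=\Psi_1^{1/2}$, and let $L\ge1$ be a bound for $\nu$, $\Psi_3^{1/2}$ and $|\diver\Psi_2|$. The time horizon is normalized to $1$. We write $\sigma(v)=v^n$, $a=\sigma'$ and $\chi_t(x,v)=\mathbf 1_{\{0<v<u_t(x)\}}$, and $\langle\cdot,\cdot\rangle$ denotes integration in $(x,v)$.

\begin{defn}[Kinetic solution, \cite{FG}]\label{def:kin}
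A kinetic solution is a non-negative, adapted, continuous $L^1(\T^d)$-valued process $u$ starting from $u_0$, together with a random, non-negative, locally finite measure $q$ on $\T^d\times(0,\infty)\times[0,1]$, predictable in time, such that:
\begin{enumerate}[label=(\roman*)]
\item $\|u_t\|_{L^1}=\|u_0\|_{L^1}$ for all $t$, almost surely;
\item $\sigma(u)\in L^2(\Omega\times[0,1]\times\T^d)$;
\item $(u\wedge K)\vee K^{-1}\in L^2(\Omega\times[0,1];H^1(\T^d))$ for all $K\in\mathbb N$;
\item $m\,\delta(v-u)v^{m-1}|\nabla u|^2\le q$ almost surely;
\item $\E\,q(\T^d\times[K,K+1]\times[0,1])\to0$ as $K\to\infty$;
\item for each $\vp\in C_c^\infty(\T^d\times(0,\infty))$, almost surely for all $t$,
\begin{align*}
\langle\chi_t-\chi_0,\vp\rangle={}&-\int_0^t\!\!\int\Bigl[mu^{m-1}\nabla u+\tfrac12\Psi_1a(u)^2\nabla u+\tfrac12(\sigma a)(u)\Psi_2\Bigr]\cdot(\nabla\vp)(x,u)-\int_0^t\!\!\int\partial_v\vp\,\d q\\
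&+\frac12\int_0^t\!\!\int\bigl[(\sigma a)(u)\nabla u\cdot\Psi_2+\Psi_3\sigma(u)^2\bigr](\partial_v\vp)(x,u)-\sum_l\int_0^t\!\!\int\vp(x,u)\nabla(\psi_l\sigma(u))\,\d x\cdot\d\beta_l .
\end{align*}
\end{enumerate}
\end{defn}

Kinetic solutions are unique. They exist globally in time if $u_0\in L^{\alpha+1}$ with $\alpha\ge\max\{1,4n-4-m\}$; see \cite{FG} and \cite[Section 2.1]{GSU}. Our estimates use only Definition~\ref{def:kin}.

\subsection{Statement of the results}
Let $U$ be open, with $\emptyset\ne U\ne\T^d$ and $u_0=0$ a.e.\ in $U$.

\begin{defn}[Waiting time]
The waiting time of $U$ is the stopping time $\tau_U=\inf\{t>0:\int_Uu_t>0\}\wedge1$.
\end{defn}

We call $U$ \emph{regular} if there are $c_0,r_0>0$ such that $U\cap B_r(x)$ contains a ball of radius $c_0r$ whenever $x\in\partial U$ and $r\le r_0$. Balls and Lipschitz domains are regular. For $b\in[0,1]$, with the convention $0^0=1$, set
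\begin{equation}\label{Sb}
\bar u_0(x,r)=r^{-d}\int_{B_r(x)}u_0,\qquad
\cS_b=1+\sup_{x\in\partial U,\ r>0}\frac{\bar u_0(x,r)^{m-1}+\Psi_1(x)^b\,\bar u_0(x,r)^{2n-2}}{r^2}.
\end{equation}

\begin{thm}[Two-sided bounds on the waiting time]\label{thm:main}
Let $u$ be a kinetic solution to \eqref{spme} under \textup{(A1)--(A2)}.
\begin{enumerate}[label=(\roman*)]
\item For $b\in[0,1)$ and $p\in(0,1)$ there is $c=c(d,m,n,L,b,p)>0$ such that
\[
\P(\tau_U\ge c/\cS_b)\ge1-p .
\]
In particular, $\tau_U>0$ almost surely if $\cS_b<\infty$ for some $b<1$.
\item If $U$ is regular, there are $\gamma=\gamma(n)>0$ and $C=C(d,m,n,L,c_0,r_0)$ such that
\[
\P(\tau_U>t)\le C\,(t\,\cS_1)^{-\gamma/(m-1)}\qquad\text{for all }t\in(0,1).
\]
In particular, $\tau_U=0$ almost surely if $\cS_1=\infty$.
\end{enumerate}
\end{thm}

\begin{col}[Criterion for a WTP]\label{cor:crit}
Condition \eqref{morrey} always implies $\tau_U>0$ almost surely. If $U$ is regular, the following also hold.
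\begin{enumerate}[label=(\alph*)]
\item Let $\Psi_1>0$ on $\partial U$, or let $n=(m+1)/2$. If \eqref{morrey} fails, then $\tau_U=0$ almost surely. As $u_0$ ranges over all data satisfying \eqref{morrey}, the laws of $\cS_0\tau_U$ are tight in $(0,\infty)$.
\item Let $\Psi_1=0$ on $\partial U$, or let $d=1$ and $U$ be an interval. Then $\tau_U>0$ almost surely if $\cS_1<\infty$, and $\tau_U=0$ almost surely otherwise.
\end{enumerate}
\end{col}

\begin{proof}
Since $m-1\ge2n-2$, condition \eqref{morrey} is equivalent to $\cS_0<\infty$. In case (a) we have $\cS_0\le C\cS_1$, and in case (b) we have $\cS_{1/2}\le C\cS_1$, with $C$ independent of $u_0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:gsu}
The exponent of $r$ in \eqref{gsu} is at least $d+\frac{\alpha+1}{n-1}$. By H\"older's inequality, \eqref{gsu} therefore implies \eqref{morrey} as soon as $f$ is bounded along a dyadic sequence of radii. This holds for the functions admitted in \cite{GSU}, once the auxiliary sequences defining them are taken bounded, as the proof there requires.
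\end{remark}

\begin{remark}[FSOP with rates]
Let $\rho\le1$, and apply Theorem~\ref{thm:main}\,(i) to $U=\{\operatorname{dist}(\cdot,\operatorname{supp}u_0)>\rho\}$. With probability at least $1-p$, the support stays in the closed $\rho$-neighborhood of $\operatorname{supp}u_0$ until time $c\rho^{2+d(m-1)}$, where $c$ now also depends on $\|u_0\|_{L^1}$. This is the Barenblatt rate. For bounded data the time is $c\rho^2$, with $c$ depending on $\|u_0\|_{L^\infty}$.
\end{remark}

The value $b=1$ cannot be admitted in Theorem~\ref{thm:main}\,(i).

\begin{prop}\label{prop:counter}
Let $d\ge2$ and $n<(m+1)/2$. There are a ball $U$, coefficients $(\psi_l)\in C^\infty(\T^d;\ell^2)$ and a bounded $u_0$ vanishing on $U$ such that $\cS_1<\infty$ and $\tau_U=0$ almost surely.
\end{prop}

\section{Notation and auxiliary results}\label{sec:not}

With a later rescaling in mind, in Sections~\ref{sec:not} and \ref{sec:loc} we allow $\sigma(v)=\lambda v^n$ with $\lambda\in(0,1]$. Constants in $\lesssim$ may depend on $d,m,n,L,b,p$, but never on $\lambda$. With $\psi=(\psi_l)_l$ we have $|\psi(x)|_{\ell^2}=\nu(x)$ and $|\psi(x)-\psi(x')|_{\ell^2}\le L|x-x'|$.

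Levels $k$ range over $2^{\mathbb Z}$. For $E\subset\T^d$ put
\[
X(E,k,t)=k\int_0^t|E\cap\{u_s>k\}|\,\d s,\qquad Q(E,k,t)=k^{-1}q\bigl(E\times[k/2,k]\times(0,t]\bigr).
\]
Chebyshev's inequality and Definition~\ref{def:kin}\,(iv) give
\begin{equation}\label{triv}
X(E,k,t)\le t\sup_{s\le t}\int_Eu_s,\qquad \int_0^t\!\!\int_{E\cap\{k/2\le u\le k\}}|\nabla u|^2\lesssim k^{2-m}Q(E,k,t).
\end{equation}

Let $N$ be a continuous local martingale starting from zero, let $\mu>0$, and put $Y=\sup_t(\mu|N_t|-\mu^2[N]_t)$. The maximal inequality for $\exp(\pm2\mu N-2\mu^2[N])$ yields
\begin{equation}\label{exp}
|N_t|\le\mu[N]_t+Y/\mu\quad\text{for all }t,\qquad \P(Y>z)\le2e^{-2z}\quad\text{for all }z>0 .
\end{equation}

The next two lemmas are proved in Appendices~\ref{app:ito} and \ref{app:path}.

\begin{lemma}[Transported test functions]\label{lem:tr}
Let $\psi^0\in\ell^2$ be either $0$ or $\psi(x_0)$, and let $W^0=\sum_l\psi_l^0\beta_l$. Fix $s\in[0,1)$ and a continuous adapted $\R^d$-valued process $z$, and put $Z_t=W_t^0-W_s^0-\int_s^tz$. Let $\vp\in C_c^\infty(\T^d\times(0,\infty))$ be $\mathscr F_s$-measurable, with deterministic bounds on its support and derivatives. Then $\vp_t(x,v)=\vp(x-a(v)Z_t,v)$ satisfies, almost surely for all $t\ge s$,
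\begin{equation}\label{tr}
\langle\chi_t,\vp_t\rangle-\langle\chi_s,\vp\rangle+\int_{(s,t]}\!\int\partial_v\vp_{t'}\,\d q
=\int_s^t\bigl\langle\chi_{t'},\,mv^{m-1}\Delta\vp_{t'}+az_{t'}\cdot\nabla\vp_{t'}+\cR\vp_{t'}\bigr\rangle\,\d t'+N_t .
\end{equation}
Here $N$ is a continuous local martingale with $N_s=0$, and
\begin{align}
|\cR f|&\lesssim\lambda^2v^{2n-2}\Bigl(|\psi-\psi^0|^2|D_x^2f|+(\nu+|\psi^0|)\bigl(|\nabla f|+v|\partial_v\nabla f|\bigr)+v|\partial_vf|+v^2|\partial_v^2f|\Bigr),\label{R}\\
\d[N]_t&\lesssim\bigl\langle\chi_t,\,v^{n-1}\bigl(|\psi-\psi^0||\nabla\vp_t|+v|\partial_v\vp_t|\bigr)\bigr\rangle^2\,\d t .\label{QV}
\end{align}
\end{lemma}

\begin{lemma}[Paths of the noise]\label{lem:path}
For $\epsilon,p\in(0,1)$ there are $\Xi=\Xi(\epsilon,p,d,L)$ and an event $\cG$ with $\P(\cG)\ge1-p/3$ on which
\begin{equation}\label{path}
\frac{|W_t(x)-W_s(x)|}{\nu(x)}+\nu(x)|\omega|\,\Bigl|\int_s^te^{i\omega\cdot W_{t'}(x)}\,\d t'\Bigr|\le\Xi\,\bigl(\nu(x)^{-1}+h^{-1}+|\omega|\bigr)^\epsilon\sqrt h
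\end{equation}
for all $x$ with $\nu(x)>0$, all $\omega\in\R^d$ and $h\in(0,1]$, and all $0\le s\le t\le1$ with $t-s\le h$.
\end{lemma}

We use Lemma~\ref{lem:path} with one small $\epsilon=\epsilon(d,m,n,b)$, specified in the proofs below.

\section{Localized estimates for kinetic solutions}\label{sec:loc}

Fix a smooth non-decreasing function $\Theta$ with $\Theta=0$ on $[0,\frac14]$, $\Theta=1$ on $[2,\infty)$ and $\Theta'\ge1$ on $[\frac12,1]$. Put $\Theta_k(v)=\Theta(v/k)$. By Definition~\ref{def:kin}\,(v),
\begin{equation}\label{qinf}
\E\int\Theta_k'\,\d q\to0\qquad\text{as }k\to\infty .
\end{equation}
For $\zeta\in C^\infty(\T^d;[0,1])$ define the flux at level $k$ and the total flux by
\[
F_k(t)=\langle\chi_t-\chi_0,\zeta(\Theta_k-\Theta_{2k})\rangle+\int_{(0,t]}\!\int\zeta(\Theta_k-\Theta_{2k})'\,\d q,\qquad \Phi_\zeta(t)=\sum_k\sup_{s\le t}|F_k(s)| .
\]

\begin{lemma}\label{lem:bal}
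If $\zeta=1$ on $E$, then almost surely, for all $t$ and $k$,
\[
\max\Bigl\{\sup_{s\le t}\int_Eu_s,\ Q(E,k,t)\Bigr\}\le\int\zeta u_0+\Phi_\zeta(t).
\]
\end{lemma}

\begin{proof}
Sum the fluxes over the levels from $k$ to $k'/2$. Let $k'\to\infty$ along a sequence for which $\int\Theta_{k'}'\,\d q\to0$ almost surely. For $s\le t$ this gives
\[
\langle\chi_s,\zeta\Theta_k\rangle+\int_{(0,s]}\!\int\zeta\Theta_k'\,\d q\le\int\zeta u_0+\Phi_\zeta(t).
\]
Both terms on the left are non-negative. The second bounds $Q(E,k,s)$, and the first tends to $\int\zeta u_s$ as $k\to0$.
\end{proof}

\begin{lemma}[Global estimate]\label{lem:glob}
With a constant that also depends on an upper bound for $\|u_0\|_{L^1}$,
\[
(k^{m-1}+k^{2n-2})\,\E X(\T^d,k,t)\lesssim\min\bigl\{k^{-2/d},\ (k^{m-1}+k^{2n-2})\,t\bigr\}.
\]
Moreover, \eqref{qinf} also holds as $k\to0$.
\end{lemma}

\begin{proof}
Write $X_k=X(\T^d,k,1)$ and $Q_k=Q(\T^d,k,1)$. By Definition~\ref{def:kin}\,(ii) and \eqref{triv}, $k^{2n-2}\E X_k$ tends to zero as $k\to\infty$ and as $k\to0$. Hence $\mathcal X=\sup_kk^{2n-2}\E X_k$ is finite.

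Apply \eqref{tr} with $\psi^0=0$ and $z=0$ to $\Theta_k-\Theta_{k'}$, take expectations, and let $k'\to\infty$. We get
\[
\E\int\Theta_k'\,\d q=\E\langle\chi_0-\chi_1,\Theta_k\rangle+O(k^{2n-2}\E X_{k/4}).
\]
By conservation of mass, the right-hand side tends to zero as $k\to0$. The identity also shows that $\E Q_k\lesssim1+\mathcal X$.

The function $w=\min\{(2u/k-1)_+,1\}$ vanishes outside a set of measure $2\|u_0\|_{L^1}/k$. For large $k$, Nash's inequality thus gives $\int w^2\lesssim k^{-2/d}\int|\nabla w|^2$. With \eqref{triv} we obtain
\[
k^{m-1}\E X_k\lesssim k^{-2/d}\E Q_k\lesssim k^{-2/d}(1+\mathcal X)\qquad\text{for large }k.
\]
Since $2n-2\le m-1$, this gives $k^{2n-2}\E X_k\le\frac12(1+\mathcal X)$ for all $k$ beyond a constant. For the other levels we use $X_k\le\|u_0\|_{L^1}$. Hence $\mathcal X\lesssim1$, and the lemma follows from the last display and \eqref{triv}.
\end{proof}

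We turn to small balls. Put $\vartheta=\frac{2n-2}{m-1}\in(0,1]$, and assume for the rest of this section that $b\in(0,1)$ and $b\ge1-\vartheta$. For $r\le1$ and $v>0$ define
\[
\Lambda_b(x,r,v)=r^{-2}\bigl(v^{m-1}+\lambda^2\nu(x)^{2b}v^{2n-2}\bigr),
\]
and define $\Lambda_1$ in the same way. The reference height $k_0(x,r)>0$ and the reference mass are given by
\[
\Lambda_b(x,r,k_0(x,r))=1,\qquad M(x,r)=Ar^dk_0(x,r).
\]
The constant $A=A(d,m,n,L,b)$ is fixed in Section~\ref{sec:proof}.

We have $r^{2b-2}v^{2n-2}\le(r^{-2}v^{m-1})^\vartheta$, and $\nu$ is Lipschitz. Hence, if $|x-x'|\le16r$ and $r'/r\in[\frac1{16},16]$, then
\begin{equation}\label{comp}
1+\Lambda_b(x,r,v)\asymp1+\Lambda_b(x',r',v),\qquad 1+\Lambda_1(x,r,v)\asymp1+\Lambda_1(x',r',v),\qquad k_0(x,r)\asymp k_0(x',r').
\end{equation}

Now fix $x_0\in\T^d$ and $r\le1/16$. All balls are centered at $x_0$, and we abbreviate $\nu_0=\nu(x_0)$, $W^0=W(x_0)$, $k_0=k_0(x_0,r)$ and $M=M(x_0,r)$. For a level $k$ put
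\[
y=k/k_0,\qquad \eta=\min\{y,1/y\},\qquad \Gamma=\lambda\nu_0k^{n-1}/r,\qquad \Lambda=\Lambda_1(x_0,r,k)=r^{-2}k^{m-1}+\Gamma^2 .
\]
The definitions give
\begin{equation}\label{facts}
r^{\frac1{n-1}}\lesssim k_0\le r^{\frac2{m-1}},\qquad \Gamma\le\nu_0^{1-b}y^{n-1},\qquad \Lambda\lesssim y^{2n-2}+y^{m-1},\qquad k^{2n-2}\le r^{2\vartheta}\Lambda^\vartheta .
\end{equation}
The next two propositions are pathwise implications. Their hypothesis is that, for a given $t\le1$ and a constant $C_H=C_H(d,m,n,L,b)$,
\begin{equation}\label{H}\tag{H}
\sup_{s\le t}\int_{B_{8r}}u_s+Q(B_{8r},k,t)+(1+\Lambda)X(B_{8r},k,t)\le C_HM\qquad\text{for all }k .
\end{equation}

\begin{prop}[Averaging]\label{prop:av}
There are $c_1=c_1(d,m,n)>0$ and an event $\mathcal E_1$ with $\P(\mathcal E_1^c)\lesssim r^{d+1}$ such that, on $\cG\cap\mathcal E_1$, hypothesis \eqref{H} implies
\[
\Lambda X(B_{4r},k,t)\lesssim\eta^{c_1}M\qquad\text{for all }k .
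\]
\end{prop}

\begin{proof}
For $y\le1$ the bound follows from \eqref{triv} and \eqref{facts}, provided that $c_1\le2n-2$. Let $y\ge1$.

\emph{Step 1: Decomposition into frequencies.}
Choose a smooth $\zeta$ with $\mathbf 1_{B_{4r}}\le\zeta\le\mathbf 1_{B_{5r}}$ and $|D^i\zeta|\lesssim_i r^{-i}$. Choose $0\le\theta\in C_c^\infty(\frac12,1)$ with $\int\theta=1$. Put
\[
f_s=\zeta(x)\theta(v/k)\chi_s,\qquad w_s=k^{-1}\!\int f_s\,\d v,\qquad V_s=|B_{8r}\cap\{u_s>k/2\}|,\qquad X'=k\int_0^tV_s\,\d s .
\]
Then $0\le w_s\le1$, we have $w_s=1$ on $B_{4r}\cap\{u_s>k\}$, and $w_s$ vanishes outside a set of measure $V_s$. By \eqref{H}, $kV_s\lesssim M$ and $(1+\Lambda)X'\lesssim M$.

Let $\rho_\delta$ be a standard even mollifier and $\phi_\delta=\rho_{\delta/2}-\rho_\delta$, so that $|\hat\phi_\delta(\xi)|\lesssim\min\{1,\delta^2|\xi|^2\}$. Let $R$ range over powers of two, and let $R_*$ be the least one with $R_*\ge2y^{1/(2d)}$. Then
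\[
X(B_{4r},k,t)\le k\int_0^t\!\!\int w^2=k\int_0^t\!\!\int w\,(w*\rho_{r/R_*})+\sum_{R\ge R_*}J_R,\qquad J_R=k\int_0^t\!\!\int w\,(w*\phi_{r/R}).
\]
The first term on the right is $\lesssim(R_*/r)^d(M/k)X'\lesssim y^{-1/2}X'$. It therefore suffices to find $\kappa=\kappa(d,m,n)\in(0,\frac18]$ such that
\begin{equation}\label{JR}
\Lambda|J_R|\lesssim R^{-\kappa/8}M\qquad\text{for all }R\ge R_* .
\end{equation}
Since $|J_R|\lesssim X'$, we may assume that $R$ exceeds any fixed constant. Write $\delta=r/R$.

\emph{Step 2: The parabolic case $r^{-2}k^{m-1}\ge\Lambda/R$.}
By Plancherel's theorem and \eqref{triv},
\[
|J_R|\lesssim\delta^2k\int_0^t\!\!\int|\nabla w|^2\lesssim R^{-2}\bigl(X'+r^2k^{1-m}M\bigr).
\]
Hence $\Lambda|J_R|\lesssim M/R$.

\emph{Step 3: Parameters in the hyperbolic case $r^{-2}k^{m-1}<\Lambda/R$.}
Now $\Gamma^2\le\Lambda\le2\Gamma^2$, and therefore $Rk^{m+1-2n}\lesssim1$. Using $k\ge k_0$, $R\ge y^{1/(2d)}$ and \eqref{facts}, we deduce
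\[
R\lesssim r^{-m/(n-1)},\qquad k^{m+1-2n+\frac1{2d}}\lesssim k_0^{\frac1{2d}}\le r^{\frac1{d(m-1)}} .
\]
So there are $\lesssim\log^2(1/r)$ hyperbolic pairs $(k,R)$, and for a small $\kappa=\kappa(d,m,n)$ they all satisfy
\begin{equation}\label{ksmall}
k^{n-1}\lesssim r^\kappa R^{-3\kappa}.
\end{equation}
Choose the time step $h=R^{2\kappa-2}\Gamma^{-2}$. Then
\begin{equation}\label{hch}
\Lambda hR^2\le2R^{2\kappa},\qquad \lambda k^{n-1}\nu_0\sqrt h=R^\kappa\delta .
\end{equation}
The times $s\in[(t-h)_+,t]$ contribute $\lesssim hM$ to $J_R$, which is compatible with \eqref{JR}. We may thus assume $h<t\le1$, so that $\Gamma\ge1/R$.

By \eqref{facts} and $y\le R^{2d}$, the numbers $\Gamma$, $\nu_0^{-1}$ and $h^{-1}$ are now $\lesssim R^C$, with $C=C(d,n,b)$. Also $\lambda k^{n-1}|\xi|=\Gamma R\nu_0^{-1}\delta|\xi|$. If $\epsilon$ is small, it follows that
\begin{equation}\label{loss}
(\nu_0^{-1}+h^{-1}+|\omega|)^\epsilon\lesssim R^{\kappa/2}(1+\delta|\xi|)\qquad\text{whenever }|\omega|\lesssim\lambda k^{n-1}|\xi| .
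\end{equation}
In particular, \eqref{path} with $\omega=0$ gives
\begin{equation}\label{shift}
|a(v)(W^0_{t'}-W^0_s)|\lesssim R^{2\kappa}\delta\qquad\text{for }v\le k,\ |t'-s|\le h .
\end{equation}
The left-hand side is at most $r$, because $R$ is large.

\emph{Step 4: Transport.}
For each $s$ we apply Lemma~\ref{lem:tr}, with $\psi^0=\psi(x_0)$ and $z=0$, to
\[
\vp^s(x,v)=\zeta(x)\theta(v/k)(w_s*\phi_\delta)(x).
\]
Note that $J_R=\int_0^t\langle\chi_s,\vp^s\rangle\,\d s$. For $t'\in[s,s+h]$, by \eqref{shift}, $\vp^s_{t'}$ is supported in $B_{8r}\times[k/2,k]$ and
\[
|D_x^i(v\partial_v)^j\vp^s_{t'}|\lesssim(R/r)^iR^{2\kappa j}\qquad(i+j\le2).
\]

Call the martingale $N^s$. Identity \eqref{tr} provides a version that is jointly measurable in $s$. Let $Y^s$ be the variable from \eqref{exp} for the deterministic value $\mu=\Lambda/(k^{n-1}M)$. Define $\mathcal E_1$ as the event that $\int_0^1Y^s\,\d s\le r^{-\kappa}$ for all hyperbolic pairs. All moments of these integrals are bounded by universal constants, so $\P(\mathcal E_1^c)\lesssim r^{d+1}$.

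Average \eqref{tr} over the final time $t'\in[s,s+h]$, integrate over $s\in[0,t-h]$, and multiply by $\Lambda$. By \eqref{H}, \eqref{R}, \eqref{ksmall} and \eqref{hch}, the error terms are bounded, up to constants, as follows:
\begin{align*}
\text{kinetic measure:}\quad&\Lambda hR^{2\kappa}M\lesssim R^{4\kappa-2}M,\\
\text{diffusion:}\quad&\Lambda hR^2\,r^{-2}k^{m-1}X'\lesssim R^{2\kappa-1}\Lambda X'\lesssim R^{2\kappa-1}M,\\
\text{remainder $\cR$:}\quad&\Lambda hR^2\,k^{n-1}(k^{n-1}+\Gamma)X'\lesssim R^{2\kappa}k^{n-1}M\lesssim R^{-\kappa}M .
\end{align*}
For the martingale, \eqref{QV} gives $\d[N^s]_{t'}\lesssim R^2k^{2n-2}M\,kV_{t'}\,\d t'$. By \eqref{exp}, its contribution is at most
\[
\Lambda\mu\int_0^{t-h}[N^s]_{s+h}\,\d s+\frac\Lambda\mu\,r^{-\kappa}\lesssim\Lambda hR^2\,k^{n-1}\Lambda X'+k^{n-1}r^{-\kappa}M\lesssim R^{-\kappa}M .
\]

\emph{Step 5: The main term.}
It remains to bound $h^{-1}\int_0^{t-h}\int_s^{s+h}\langle\chi_{t'},\vp^s_{t'}\rangle\,\d t'\d s$. By \eqref{shift}, replacing the shifted cutoff in $\vp^s_{t'}$ by $\zeta(x)$ changes this expression by $\lesssim R^{2\kappa-1}X'$. The integrand then becomes
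\[
\int w_s\,(\phi_\delta*g_{s,t'}),\qquad g_{s,t'}(x)=\int f_{t'}\bigl(x+a(v)(W^0_{t'}-W^0_s),v\bigr)\,\d v .
\]
For fixed $t'$, Plancherel's theorem gives
\[
\frac1h\int_{(t'-h)_+}^{t'}\|\phi_\delta*g_{s,t'}\|_{L^2}^2\,\d s=\sum_{\xi\ne0}|\hat\phi_\delta(\xi)|^2\iint\hat f_{t'}(\xi,v)\overline{\hat f_{t'}(\xi,v')}\,K_\xi(v,v')\,\d v\,\d v',
\]
where
\[
K_\xi(v,v')=\frac1h\int_{(t'-h)_+}^{t'}e^{i(a(v)-a(v'))\xi\cdot(W^0_{t'}-W^0_s)}\,\d s .
\]
On $[k/2,k]$ we have $|a(v)-a(v')|\asymp\lambda k^{n-2}|v-v'|$. Thus \eqref{path}, \eqref{hch} and \eqref{loss} imply
\[
|K_\xi(v,v')|\lesssim\min\Bigl\{1,\ R^{-\kappa/2}\,\frac{1+\delta|\xi|}{\delta|\xi|}\,\frac k{|v-v'|}\Bigr\}.
\]
We bound the minimum by the square root of its second entry and apply Schur's test. Since $|\hat\phi_\delta(\xi)|^2(1+1/(\delta|\xi|))^{1/2}\lesssim1$, the sum over $\xi$ is
\[
\lesssim R^{-\kappa/4}k\|f_{t'}\|^2_{L^2_{x,v}}\lesssim R^{-\kappa/4}k^2V_{t'} .
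\]
By the Cauchy--Schwarz inequality in $(s,t',x)$ and $\|w_s\|_{L^2}^2\le V_s$, the main term is $\lesssim R^{-\kappa/8}X'$. This proves \eqref{JR}. We may take $c_1=\min\{\kappa/(16d),2n-2\}$, which does not depend on $\epsilon$.
\end{proof}

\begin{prop}[Smallness of the flux]\label{prop:flux}
Let $\zeta$ be smooth with $\mathbf 1_{B_r}\le\zeta\le\mathbf 1_{B_{2r}}$ and $|D^i\zeta|\lesssim_i r^{-i}$. There are $t_*,r_*>0$, depending only on $(d,m,n,L,b,p)$, and an event $\mathcal E=\mathcal E(x_0,r)$ with $\P(\mathcal E^c)\lesssim r^{d+1}$, such that the following holds on $\cG\cap\mathcal E$. If $r\le r_*$, $t\le t_*$ and \eqref{H} holds, then
\[
\Phi_\zeta(t)\le M/2,\qquad \Lambda X(B_r,k,t)\le M\quad\text{for all }k .
\]
\end{prop}

\begin{proof}
Put $X_k=X(B_{4r},k/4,t)$. Proposition~\ref{prop:av}, \eqref{triv} and \eqref{facts} give
\begin{equation}\label{Xk}
\Lambda X_k\lesssim\min\{\eta^{c_1},\eta^{-m}t\}M,\qquad k^{2n-2}X_k\le r^{2\vartheta}(\Lambda X_k)^\vartheta X_k^{1-\vartheta}\lesssim r^{2\vartheta}\eta^{c_1\vartheta}M .
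\end{equation}
The first bound proves the second assertion, if $t_*$ is small.

For each level choose $h=\min\{1,\eta^{c_1}\Gamma^{-2}\}$, so that $X_k/h\lesssim M$. Put
\[
\varrho_k=\lambda k^{n-1}r^{-1}\max\{|W^0_s-W^0_{s'}|:\ s,s'\le t,\ |s-s'|\le h\}.
\]
We claim that
\begin{equation}\label{rho}
\varrho_k\lesssim\min\{\eta^{c_1/4},\eta^{-m}t^{1/4}\}.
\end{equation}
If $\nu_0=0$, then $\varrho_k=0$. Otherwise \eqref{facts} gives
\[
\Gamma\sqrt h\le\eta^{c_1/2},\qquad h^{-1}\lesssim\eta^{-c_1-2n+2},\qquad \nu_0^{-1}\le\bigl(\eta^{1-n}/(\Gamma\sqrt h)\bigr)^{1/(1-b)} .
\]
So \eqref{path} yields $\varrho_k\lesssim\eta^{-C\epsilon}(\Gamma\sqrt h)^{1-C\epsilon}$ with $C=C(d,m,n,b)$. This is at most $\eta^{c_1/4}$ for small $\epsilon$. Using \eqref{path} with $t$ in place of $h$ gives $\varrho_k\lesssim\nu_0^{1-b-\epsilon}\eta^{1-n}t^{1/2-\epsilon}$. This proves \eqref{rho} if also $\epsilon\le\min\{1-b,\frac14\}$.

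The sum over $k$ of the right-hand side of \eqref{rho} tends to zero as $t\to0$, uniformly in $k_0$. In particular, all $\varrho_k$ are small if $t_*$ is.

Apply Lemma~\ref{lem:tr} at the initial time $0$, with $\psi^0=\psi(x_0)$ and
\[
\vp=\zeta(\Theta_k-\Theta_{2k}),\qquad Z_s=W^0_s-\frac1h\int_{s-h}^sW^0_{s'\vee0}\,\d s',\qquad z_s=\frac{W^0_s-W^0_{(s-h)\vee0}}h .
\]
For $s\le t$ and $v\le4k$ we have $|aZ_s|+h|az_s|\lesssim\varrho_kr$. Hence $\vp_s$ is supported in $B_{4r}\times[k/4,4k]$, and
\[
|\vp_s-\vp|+k|\partial_v(\vp_s-\vp)|\lesssim\varrho_k,\qquad |D_x^i(v\partial_v)^j\vp_s|\lesssim r^{-i}\quad(i+j\le2).
\]
Comparing \eqref{tr} with the definition of $F_k$, we obtain
\[
\sup_{s\le t}|F_k(s)|\lesssim\varrho_k\Bigl(M+\frac{X_k}h\Bigr)+\bigl(\Lambda+k^{2n-2}+k^{n-1}\Gamma\bigr)X_k+\sup_{s\le t}|N^k_s|,\qquad [N^k]_t\lesssim k^{2n-2}X_kM .
\]

Let $Y_k$ be the variable from \eqref{exp} for $N^k$ and $\mu^{-1}=r^\vartheta\eta^{c_1\vartheta/2}M$. By \eqref{Xk},
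\[
(k^{2n-2}+k^{n-1}\Gamma)X_k+\sup_{s\le t}|N_s^k|\lesssim r^\vartheta\eta^{c_1\vartheta/2}(1+Y_k)M .
\]
All moments of $\sum_k\eta^{c_1\vartheta/2}Y_k$ are bounded. So the event
\[
\mathcal E=\mathcal E_1\cap\Bigl\{\sum_k\eta^{c_1\vartheta/2}Y_k\le r^{-\vartheta/2}\Bigr\}
\]
satisfies $\P(\mathcal E^c)\lesssim r^{d+1}$. On $\cG\cap\mathcal E$, summation over $k$ gives
\[
\Phi_\zeta(t)\lesssim\Bigl(\sum_k\min\{\eta^{c_1/4},\eta^{-m}t^{1/4}\}+r^{\vartheta/2}\Bigr)M .
\]
It remains to choose $t_*$ and $r_*$ small.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
\emph{Normalization.}
Assume $\cS_b<\infty$. Since $\cS_{b'}\le L^2\cS_b$ for $b'\ge b$, we may assume $b\ge1-\vartheta/2$. Replace $u_t$ by $\cS_b^{-1/(m-1)}u_{t/\cS_b}$ and $W_t$ by $\cS_b^{1/2}W_{t/\cS_b}$. The new process is a kinetic solution for $\sigma(v)=\lambda v^n$, with $\lambda=\cS_b^{(\vartheta-1)/2}\le1$. Its initial value satisfies
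\[
\|u_0\|_{L^1}\lesssim1,\qquad \bar u_0(x,r)\le k_0(x,r)\quad\text{for }x\in\partial U,\ r\le1 .
\]
We must show that, with probability at least $1-p$, it vanishes in $U$ up to a time depending only on $(d,m,n,L,b,p)$.

Let $x\in\overline U$ and $r\le1/16$. Either $B_{2r}(x)\subset U$, or $B_{2r}(x)\subset B_{4r}(x')$ for some $x'\in\partial U$ with $|x-x'|\le2r$. By \eqref{comp} we can therefore fix $A$ so that
\begin{equation}\label{init}
\int_{B_{2r}(x)}u_0\le\tfrac12M(x,r).
\end{equation}

\emph{Induction over scales.}
Put $r_j=16^{-j}$, and let $K_j$ be a maximal $r_j/2$-separated subset of $\overline U$. Then $\#K_j\lesssim r_j^{-d}$. Call generation $j$ \emph{controlled until $t$} if, for all $x\in K_j$ and all $k$, the ball $E=B_{r_j}(x)$ satisfies
\[
\max\Bigl\{\sup_{s\le t}\int_Eu_s,\ Q(E,k,t),\ \Lambda_1(x,r_j,k)X(E,k,t)\Bigr\}\le M(x,r_j).
\]
For $x\in K_j$ there is $x'\in K_{j-1}$ with $|x-x'|\le8r_j$, and hence $B_{8r_j}(x)\subset B_{r_{j-1}}(x')$. If generation $j-1$ is controlled until $t$, then \eqref{comp} and \eqref{triv} give \eqref{H} for $(x,r_j)$.

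Suppose in addition that $r_j\le r_*$ and $t\le t_*$. Then Proposition~\ref{prop:flux}, Lemma~\ref{lem:bal} and \eqref{init} show that generation $j$ is controlled until $t$ on the event $\cG\cap\bigcap_{x\in K_j}\mathcal E(x,r_j)$.

Fix $J\ge1$, depending only on the parameters, such that $r_J\le r_*$ and
\[
\sum_{j>J}\sum_{x\in K_j}\P\bigl(\mathcal E(x,r_j)^c\bigr)\le C\sum_{j>J}r_j\le p/3 .
\]

\emph{Start of the induction.}
Let $x\in K_J$, and let $\zeta$ be the cutoff of Proposition~\ref{prop:flux} for $B_{r_J}(x)$. Put
\[
e_k(t)=(k^{m-1}+k^{2n-2})\,\E X(\T^d,k/4,t).
\]
Lemma~\ref{lem:tr} with $\psi^0=0$ and $z=0$, together with the Burkholder--Davis--Gundy inequality, gives
\[
\E\Phi_\zeta(t)+\E\sum_k\Lambda_1(x,r_J,k)X(\T^d,k,t)\le C_J\sum_k\bigl(e_k(t)+e_k(t)^{1/2}\bigr).
\]
By Lemma~\ref{lem:glob}, the right-hand side tends to zero as $t\to0$, at a rate depending only on the parameters. Moreover, $M(x,r_J)\gtrsim r_J^{d+1/(n-1)}$. Markov's inequality, Lemma~\ref{lem:bal} and \eqref{init} thus provide $t_0\le t_*$, depending only on the parameters, such that generation $J$ is controlled until $t_0$ with probability at least $1-p/3$.

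\emph{Conclusion.}
With probability at least $1-p$, all generations $j\ge J$ are controlled until $t_0$. Their balls cover $U$, so by \eqref{facts}
\[
\sup_{s\le t_0}\int_Uu_s\le\sum_{x\in K_j}M(x,r_j)\lesssim r_j^{2/(m-1)}\longrightarrow0 .\qedhere
\]
\end{proof}

From now on $\lambda=1$. Since $n^2>2n-1$, we can fix $\gamma\in(0,\min\{1,n-1\})$ with
\begin{equation}\label{gamma}
\frac12+\gamma<\frac{n^2}{2(2n-1)} .
\end{equation}

\begin{lemma}\label{lem:blow}
Let $I\ge0$ be a continuous semimartingale with deterministic $I_0>0$, and let $\tau$ be a stopping time. Suppose that on $[0,\tau]$
\begin{equation}\label{dI}
\d I\ge\bigl[(\tfrac12+\gamma)D+H-C_0I\bigr]\,\d t+\d N,\qquad \d[N]\le ID\,\d t,
\end{equation}
where $N$ is the martingale part of $I$ and $D,H\ge0$. Suppose also that, for a number $\Lambda_*>0$,
\[
D+H\ge\Lambda_*I\min\{(I/I_0)^\gamma,(I/I_0)^{m-1}\}.
\]
Then $\P(\tau>t)\le C(t\Lambda_*)^{-\gamma/(m-1)}$ for $t\le1$, with $C=C(\gamma,m,C_0)$.
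\end{lemma}

\begin{proof}
We may assume that $\ell=(t\Lambda_*)^{1/(m-1)}>1$. Put $\tilde I_s=e^{C_0s}I_s/I_0$ and $\tau'=\tau\wedge t\wedge\inf\{s:\tilde I_s\le1/\ell\}$. By It\^o's formula, the drift of $\tilde I^{-\gamma}$ on $[0,\tau']$ is at most $-\gamma\tilde I^{-\gamma}(\frac\gamma2D+H)/I$. Localization and Fatou's lemma give
\[
\E\tilde I_{\tau'}^{-\gamma}+\frac{\gamma^2}2\,\E\int_0^{\tau'}\tilde I^{-\gamma}\,\frac{D+H}I\,\d s\le1 .
\]
The first term shows that the level $1/\ell$ is reached with probability at most $\ell^{-\gamma}$. The integrand in the second term is at least $c\Lambda_*\ell^{\gamma-(m-1)}=c\ell^\gamma/t$. Hence $\P(\tau'=t)\le C\ell^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Constants may now depend on $c_0$ and $r_0$, and we may assume $r_0\le1/8$.

\emph{The weighted mass.}
For $\vp\in C^2(\T^d)$, the process $I=\int\vp u$ satisfies
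\begin{equation}\label{weak}
\d I=\int\Bigl[u^m\Delta\vp+\frac{u^{2n-1}}{2(2n-1)}\bigl(n^2\Psi_1\Delta\vp+n\Psi_2\cdot\nabla\vp\bigr)\Bigr]\d x\,\d t+\sum_l\int u^n\psi_l\nabla\vp\,\d x\cdot\d\beta_l .
\end{equation}
To see this for smooth $\vp$, test \eqref{lin} with $\vp(x)(\Theta_k-\Theta_{k'})(v)$ and let $k\to0$ and $k'\to\infty$. The terms containing derivatives of $\Theta$ vanish by \eqref{qinf} and Lemma~\ref{lem:glob}. The other terms converge because $u\in L^m\cap L^{2n}(\Omega\times[0,1]\times\T^d)$, by the same lemma and Definition~\ref{def:kin}\,(ii). General $\vp$ follow by approximation.

\emph{Small radii.}
Let $x\in\partial U$ and $r\le r_0$, with $\bar u_0=\bar u_0(x,r)>0$. Choose a ball $B_{c_0r}(z)\subset U\cap B_r(x)$. For a large integer $P$ put
\begin{equation}\label{test}
\vp=g^P,\qquad g=\Bigl(1-\frac{|\cdot-z|^2}{9r^2}\Bigr)_+,\qquad G=\frac{|\nabla\vp|^2}{\vp}=P^2g^{P-2}|\nabla g|^2 .
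\end{equation}
On $\{g>0\}\setminus U$ we have $|\nabla g|\gtrsim1/r$ and $|\Delta g|\lesssim r^{-2}$. So, with constants independent of $P$,
\begin{equation}\label{sub}
\Delta\vp\ge(1-C/P)\,G,\qquad G\ge cP^2r^{-2}\vp\qquad\text{outside }U .
\end{equation}
Put $D=\int u^{2n-1}\Psi_1G$ and $H=\frac12\int u^mG$. The martingale part $N$ of \eqref{weak} satisfies
\[
\d[N]\le\Bigl(\int u^n\nu|\nabla\vp|\Bigr)^2\d t\le ID\,\d t .
\]
Up to time $\tau_U$, the solution vanishes in $U$, so \eqref{sub} can be used in the drift. We estimate $|\Psi_2\cdot\nabla\vp|\le L(\Psi_1G\vp)^{1/2}$ by Young's inequality, and we use $u^{2n-1}\le u+u^m$. In view of \eqref{gamma}, this gives \eqref{dI} on $[0,\tau_U]$ once $P$ is fixed large enough.

We have $I_0\gtrsim r^d\bar u_0$ and $\int\vp\lesssim r^d$. Let $x'$ minimize $\Psi_1$ on $\operatorname{supp}\vp$. By \eqref{sub} and Jensen's inequality,
\[
\frac{D+H}I\gtrsim r^{-2}\Bigl[\Bigl(\frac{\bar u_0I}{I_0}\Bigr)^{m-1}+\Psi_1(x')\Bigl(\frac{\bar u_0I}{I_0}\Bigr)^{2n-2}\Bigr].
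\]
Thus Lemma~\ref{lem:blow} applies with $\Lambda_*=c\Lambda_1(x',r,\bar u_0)$. Since $t\le1$, we may replace $\Lambda_*$ by $1+\Lambda_*$ in its conclusion. By \eqref{comp},
\[
\P(\tau_U>t)\lesssim\bigl(t\,[1+\Lambda_1(x,r,\bar u_0)]\bigr)^{-\gamma/(m-1)} .
\]

\emph{Large radii.}
For $r>r_0$, the quotient in \eqref{Sb} is $\lesssim1+\|u_0\|_{L^1}^{m-1}$. Take a ball $B_{c_0r_0}(z)\subset U$ and a smooth function $g$ on $\T^d$ without critical points outside this ball. For example, take $g(x)=\sum_ig_1(x_i-z_i)$, where $g_1$ is periodic and $g_1'$ vanishes only near $0$. Then $\vp=e^{Pg}$ satisfies \eqref{sub} with $r=1$. The same argument applies with $\Lambda_*=c\|u_0\|_{L^1}^{m-1}$.

Taking the supremum over $x$ and $r$ completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:tr}}\label{app:ito}

For $f$ compactly supported in $v$, Definition~\ref{def:kin}\,(iii) and the chain rule give
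\[
\int f(x,u)\cdot\nabla u\,\d x=-\langle\chi,\diver_xf\rangle,\qquad \int f(x,u)\,\d x=\langle\chi,\partial_vf\rangle .
\]
By mollification, the first identity also applies when $f$ contains the factor $\Psi_2$. Definition~\ref{def:kin}\,(vi) therefore reads
\begin{equation}\label{lin}
\d\langle\chi,\vp\rangle=\langle\chi,mv^{m-1}\Delta\vp+\mathcal A\vp\rangle\,\d t-\int\partial_v\vp\,\d q+\sum_l\langle\chi,\mathcal L_l\vp\rangle\cdot\d\beta_l,
\end{equation}
where $\mathcal L_l\vp=a\psi_l\nabla\vp-\sigma\nabla\psi_l\,\partial_v\vp$ and
\[
2\mathcal A\vp=a^2\Psi_1\Delta\vp+(a^2-\sigma a')\Psi_2\cdot\nabla\vp-2\sigma a\,\Psi_2\cdot\nabla\partial_v\vp-\sigma a\diver\Psi_2\,\partial_v\vp+\Psi_3\,\partial_v(\sigma^2\partial_v\vp).
\]

Fix a bounded open interval $O$, with closure in $(0,\infty)$, that contains the $v$-support of $\vp$. Let $\mathcal H=H_0^j(\T^d\times O)$, with $j$ so large that $\mathcal H\subset C^2$ and the embedding into $H^2$ is Hilbert--Schmidt. Applied to a countable dense set of test functions, \eqref{lin} shows that $\chi$ is an $\mathcal H^*$-valued semimartingale. It is continuous because $u$ is continuous in $L^1$.

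The map $Z\mapsto\vp(x-a(v)Z,v)$ is smooth from $\R^d$ to $\mathcal H$, so
\[
\d\vp_t=-\sum_la\psi_l^0\nabla\vp_t\cdot\d\beta_l+\bigl(az_t\cdot\nabla\vp_t+\tfrac12a^2|\psi^0|^2\Delta\vp_t\bigr)\,\d t .
\]
It\^o's product rule for the pairing of $\mathcal H^*$ and $\mathcal H$ now gives \eqref{tr}, with
\begin{align*}
\d N&=\sum_l\bigl\langle\chi,\ a(\psi_l-\psi_l^0)\nabla\vp_t-\sigma\nabla\psi_l\,\partial_v\vp_t\bigr\rangle\cdot\d\beta_l,\\
\cR f&=\mathcal Af+\tfrac12a^2|\psi^0|^2\Delta f-a^2\sum_l\psi_l\psi_l^0\,\Delta f+\sigma\sum_l\psi_l^0\nabla\psi_l\cdot\partial_v(a\nabla f).
\end{align*}
The last two terms of $\cR f$ come from the covariation. The coefficients of $\Delta f$ add up to $\frac12a^2|\psi-\psi^0|^2$. Together with $|\Psi_2|\le L\nu$, this proves \eqref{R}. Minkowski's inequality in $\ell^2$ gives \eqref{QV}.\qed

\section{Proof of Lemma~\ref{lem:path}}\label{app:path}

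Let $\Pi$ be the left-hand side of \eqref{path}, divided by $\sqrt h$. For fixed $x$, the process $W(x)/\nu(x)$ is a standard Brownian motion, and It\^o's formula gives
\[
\tfrac12\nu(x)^2|\omega|^2\int_s^te^{i\omega\cdot W(x)}\,\d t'=e^{i\omega\cdot W_s(x)}-e^{i\omega\cdot W_t(x)}+i\int_s^te^{i\omega\cdot W(x)}\,\omega\cdot\d W(x).
\]
For each $j<\infty$, the right-hand side has $L^j(\Omega)$-norm at most $C_j\nu(x)|\omega|\sqrt{t-s}$. Hence $\|\Pi\|_{L^j(\Omega)}\le C_j$ for every fixed choice of $(x,s,t,h,\omega)$.

Since $\psi$ is Lipschitz with values in $\ell^2$, Kolmogorov's theorem provides a version of $W$ whose $C^{1/3}([0,1]\times\T^d)$-norm $\Xi_0$ has all moments bounded in terms of $d$ and $L$.

For $P\in\{1,2,4,\dots\}$, consider the parameters with $\nu(x)^{-1}+h^{-1}+|\omega|\le P$. At two such parameters with distance $\rho\le1$, the values of $\Pi$ differ by at most $C(1+\Xi_0)P^4\rho^{1/3}$. This parameter set has a $P^{-12}$-net with at most $CP^{C(d)}$ points. So the supremum $\Pi_P$ of $\Pi$ over the set satisfies
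\[
\|\Pi_P\|_{L^j(\Omega)}\le C_jP^{C(d)/j} .
\]
Taking $j$ large, we get $\E\sum_PP^{-\epsilon}\Pi_P\le C(\epsilon,d,L)$. Markov's inequality concludes the proof.\qed

\section{Proof of Proposition~\ref{prop:counter}}

\emph{Construction.}
Let $U$ be a ball of radius $1/4$. Since $d\ge2$, we can choose points $x_j\in\partial U$ and small radii $\rho_j\downarrow0$ such that the balls $B_{4\rho_j}(x_j)$ are disjoint. Let $e_j$ be the inner unit normal at $x_j$. With a smooth function $\mathbf 1_{B_1}\le\zeta\le\mathbf 1_{B_2}$, put
\[
\psi_j=\nu_j\,\zeta\bigl((\cdot-x_j)/\rho_j\bigr),\qquad \nu_j=\rho_j^{\,j}.
\]
Then $\psi\in C^\infty(\T^d;\ell^2)$.

Define $h_j$ by $\nu_jh_j^{n-1}=r_j$. Since $m-1>2n-2$, we can take $r_j\le\rho_j/12$ so small that $h_j^{m-1}\le r_j^2$ and $h_j^{n-1}\le\rho_j$. Set
\[
u_0=\sum_jh_j\mathbf 1_{E_j},\qquad E_j=B_{r_j}(x_j-2r_je_j).
\]

Suppose that $x\in\partial U$ and that $B_r(x)$ meets $E_j$. Then $r\ge r_j$. If $x\in B_{2\rho_j}(x_j)$, then $\Psi_1(x)\le\nu_j^2$. Otherwise $r\ge\rho_j$. In both cases $r^{-2}(h_j^{m-1}+\Psi_1(x)h_j^{2n-2})\lesssim1$. Hence $\cS_1<\infty$.

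\emph{The waiting time vanishes.}
Fix $K>0$ and $t\in(0,1)$. Let $\P_j$ have density $\mathcal D_j=\exp(Ke_j\cdot\beta_j(1)-K^2/2)$ with respect to $\P$. Under $\P_j$, the process $\beta_j$ has drift $Ke_j$.

Use the test function \eqref{test} with $x=x_j$, $r=3r_j$ and $z=x_j+re_j/2$. On its support, $\psi_j=\nu_j$. For large $j$, every $x'\in\operatorname{supp}\vp\setminus U$ satisfies $(z-x')\cdot e_j\ge r/4$, so that $e_j\cdot\nabla\vp(x')\gtrsim\vp(x')/r$. Also $I_0\gtrsim r^dh_j$.

Under $\P_j$, inequality \eqref{dI} therefore holds on $[0,\tau_U]$ with $H$ increased by
\[
K\nu_j\int u^ne_j\cdot\nabla\vp\ \gtrsim\ K\,\frac{\nu_j}r\,I\Bigl(\frac{h_jI}{I_0}\Bigr)^{n-1}\gtrsim KI\Bigl(\frac I{I_0}\Bigr)^{n-1}.
\]
Lemma~\ref{lem:blow} gives $\P_j(\tau_U>t)\le C(Kt)^{-\gamma/(m-1)}$ for large $j$, with $C$ independent of $j$ and $K$.

The variables $\mathcal D_j-1$ are bounded and orthogonal in $L^2(\P)$, so they converge weakly to zero. Thus $\P_j(\tau_U>t)\to\P(\tau_U>t)$. Letting $K\to\infty$ shows that $\P(\tau_U>t)=0$ for every $t>0$.\qed

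\end{document}
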